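\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\emp}{\mathsf e}
\newcommand{\ac}{\mathrm{ac}}

\title[Limits of physical measures]{Limits of physical measures for contracting Lorenz flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves and Khan proved that contracting Lorenz flows are statistically unstable at Rovella parameters, by finding nearby flows for which the Dirac mass at the singularity is a physical measure. We find all the limits of physical measures of nearby contracting Lorenz flows. They form the convex hull of the SRB measure and the invariant measures that do not expand central area. Inside any of Rovella's one-parameter families the limits have this same convex hull. For symmetric Lipschitz families we describe them exactly, and we show that Rovella parameters are accumulated by flows with no physical measure.
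\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The long-term behaviour of a chaotic system is usually described by the time averages along Lebesgue typical orbits. One would like these averages to survive small changes of the system. When they do not, the next problem is to find which statistics the nearby systems can display. We solve this problem for contracting Lorenz flows.

\subsection{Statistical instability}
The \emph{empirical measures} of a point $z$ under a flow $(X^t)_t$ are
$$\emp_T(z)=\frac1T\int_0^T\delta_{X^t(z)}\,dt .$$
A probability measure is \emph{physical} if it is the limit of $\emp_T(z)$, as $T\to\infty$, for a set of points $z$ of positive volume. All limits of measures are in the weak* topology. \emph{Statistical stability} \cite{AV} is the continuous dependence of physical measures on the system.

Its failure has been studied mostly in the quadratic family. Hofbauer and Keller \cite{HK90,HK95} found maps without physical measures, and Thunberg \cite{Th} proved instability at Benedicks--Carleson parameters. Dobbs and Todd \cite{DT} proved instability among Misiurewicz maps. They also showed that, if the entropies stay away from zero, a limit of absolutely continuous invariant measures has an absolutely continuous component.

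\subsection{Contracting Lorenz flows}
Rovella \cite{Ro} changed the geometric Lorenz attractor so that the eigenvalues $\lambda_2<\lambda_3<0<\lambda_1$ at the singularity $\sigma$ satisfy $\lambda_1+\lambda_3<0$. His families $(X_a)_a$ have a positive measure set $\R$ of \emph{Rovella parameters} with a transitive attractor. Metzger \cite{Me} showed that this attractor carries a unique physical measure $\mu_a$, which is an SRB measure. Stability within $\R$ was obtained by Alves and Soufi \cite{AS} for the quotient maps and by Ara\'ujo \cite{Ar} for the flows.

Our starting point is the theorem of Alves and Khan \cite[Theorem A]{AK}: every $a\in\R$ is a limit of parameters at which $\delta_\sigma$ is a physical measure. This exhibits one limit other than $\mu_a$, along flows with a homoclinic loop. They note that it was not known whether the measures on nearby attracting periodic orbits converge to $\mu_a$.

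Let $\M(X)$ be the set of invariant probability measures on the attractor of $X$. For $\mu\in\M(X)$, let $\chi(\mu)$ be the mean growth rate of area in the central direction; see \eqref{eq.chi}. It is affine in $\mu$, and $\chi(\delta_\sigma)=\lambda_1+\lambda_3<0<\chi(\mu_a)$. Let $\C_a\subset\M(X_a)$ be the convex hull of $\mu_a$ and $\{\chi\le0\}$. Equivalently,
\begin{equation}\label{eq.C}
\begin{aligned}
\C_a&=\{\mu:\ \chi(\mu)\,\mu_a\le\chi(\mu_a)\,\mu\}\\
&=\{\chi\le0\}\cup\{u\mu_a+(1-u)\eta:\ 0\le u\le1,\ \chi(\eta)=0\}.
\end{aligned}
\end{equation}
The class of flows, its topology and the set $\R$ are specified in Section~\ref{se.setting}.

\begin{maintheorem}\label{thA}
Let $a\in\R$. A measure is a limit of physical measures of contracting Lorenz flows converging to $X_a$ if and only if it belongs to $\C_a$. The limits of measures on attracting periodic orbits are exactly those with $\chi\le0$. The limits of SRB measures are exactly those in $\C_a$ with $\chi\ge0$.
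\end{maintheorem}

In particular, measures on attracting periodic orbits never converge to $\mu_a$, and instability occurs even among transitive attractors with an SRB measure. Every ergodic measure of $X_a$ other than $\delta_\sigma$ has $\chi>0$ (Lemma~\ref{le.shrink}). Hence $\mu_a$ and $\delta_\sigma$ are the only ergodic limits.

Now we allow only perturbations inside the family. Let $\mathcal L_a$ be the set of limits of physical measures of $X_{b_k}$, over all sequences $b_k\to a$. Each $X_b$ has a one-dimensional quotient map $f_b$. The family is \emph{symmetric} if every $f_b$ is odd; the proofs in \cite{AK} are written for this case. It is \emph{Lipschitz} if $f_b(x)$ and $f_b'(x)$ are Lipschitz in $b$, locally uniformly in $x\ne0$. A measure is \emph{symmetric} if its one-dimensional projection is invariant under $x\mapsto-x$.

\begin{maintheorem}\label{thB}
Let $a\in\R$.
\begin{enumerate}
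\item In every family, $\{\chi\le0\}\subset\mathcal L_a\subset\C_a$. Each measure with $\chi\le 0$ is a limit of measures on attracting periodic orbits of the family. The convex hull of $\mathcal L_a$ is $\C_a$.
\item In a symmetric Lipschitz family,
$$\mathcal L_a=\{\chi\le0\}\cup\{\mu\in\C_a:\ \mu\text{ is symmetric}\}.$$
\end{enumerate}
\end{maintheorem}

Thus, in every family, the upper limit at $a$ of the physical averages of a continuous function $\varphi$ is $\max_{\mu\in\C_a}\int\varphi\,d\mu$. Since attracting periodic orbits persist, the instability cannot be removed by discarding a null set of parameters. Physical measures may also disappear altogether.

\begin{maintheorem}\label{thC}
In a symmetric Lipschitz family there is a closed set of parameters $\mathcal K\supset\R$ such that the following holds for $b$ in a residual subset of $\mathcal K$. The map $f_b$ is transitive and, for almost every $z$, the set $\mathcal V(z)$ of accumulation points of $\emp_T(z)$ satisfies
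$$\{\chi=0\}\subset\mathcal V(z)\subset\{\chi\le0\}.$$
In particular, $X_b$ has no physical measure.
\end{maintheorem}

We leave two points open. For a given non-symmetric family, we do not determine which elements of $\C_a$ with $\chi>0$ lie in $\mathcal L_a$; by Theorem~\ref{thB}(2), they need not all do so in a general family. We also do not decide whether $\mathcal V(z)=\{\chi=0\}$ in Theorem~\ref{thC}.

\subsection{One-dimensional contracting Lorenz maps}
A \emph{super-attractor} of $f_b$ is a periodic orbit through one side of the discontinuity. By \cite[Theorem C]{AK}, there are super-attractors whose measures converge to the measure on an orbit of period two of $f_a$. In fact, no restriction applies to the maps.

\begin{maintheorem}\label{thD}
For $a\in\R$, every $f_a$-invariant probability measure is a limit of measures on super-attractors of maps $f_{b_k}$ with $b_k\to a$.
\end{maintheorem}

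The flows behave differently because a passage near the discontinuity costs the map one iterate, but costs the flow a time proportional to the derivative lost.

Several of our tools have precedents. The upper bound is a quantitative form, for flows, of the principle of Dobbs and Todd mentioned above, which is related to Keller's theorem \cite{Ke}. We prove it by a martingale argument. Steering a critical orbit along a periodic orbit is the method of \cite{Th,AK}. Concentrating absolutely continuous measures near a saddle-node appears in \cite{HY,DT}, and \cite{DT} contains a model family in which a strict convex combination is a limit. Here we have to prescribe the weight of the combination. Theorem~\ref{thC} is modelled on \cite{HK95} and on the Baire argument of Talebi \cite{Ta}.

\section{Contracting Lorenz attractors}\label{se.setting}

We write $|A|$ for the Lebesgue measure of $A$ and $\|m\|$ for the mass of a measure $m$. The letters $C,c>0$ denote constants that may change from line to line.

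\subsection{The flows}
Let $I=[-1,1]$. A \emph{contracting Lorenz flow} is the flow of a $C^1$ vector field $X$ on $\mathbb R^3$ with a singularity $\sigma$ and a cross-section $\Sigma\simeq I\times I$, whose forward orbit is bounded, such that:
\begin{enumerate}
\item[(L1)] The eigenvalues at $\sigma$ satisfy $\lambda_2<\lambda_3<0<\lambda_1$ and $s=-\lambda_3/\lambda_1>1$. Points of $\{x=0\}$ converge to $\sigma$ without returning to $\Sigma$. The other points return, by a map $P(x,y)=(f(x),g(x,y))$ with $\sup|\partial_yg|<1$.
\item[(L2)] The return time $\tau$ has $\inf\tau>0$, and $\tau(x,y)+\lambda_1^{-1}\log|x|$ is bounded. The time spent outside any given neighbourhood of $\sigma$ between two returns is bounded.
\item[(L3)] The map $f$ is $C^3$ on $I\setminus\{0\}$, with $f(0^\pm)=\mp1$ and $-1<f(-1)<0<f(1)<1$. Its Schwarzian derivative has $\sup Sf<0$, and $K_0|x|^{s-1}\le f'(x)\le K_1|x|^{s-1}$.
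\end{enumerate}
We consider only orbits that meet $\Sigma$, and measures supported in the closure of the forward orbit of $\Sigma$. We write $X_k\to X$ if the vector fields converge in $C^1$, the sections converge, $P_k\to P$ and $\tau_k\to\tau$ locally uniformly off $\{x=0\}$, $f_k\to f$ in $C^3$ locally off $0$, and the bounds in (L1)--(L3) are uniform. A \emph{family} is a continuous curve of such flows with constant $s$. The flows $X_a$, $0<a\le a_0$, of \cite[Section 2.2]{AK} form a family.

Put $x_j=f^j(x)$. The \emph{cylinders} $Z\in\cP_n$ are the maximal intervals on which $x_0,\dots,x_{n-1}\neq0$, and $Z_n(x)$ is the one containing $x$. We use standard consequences of $Sf<0$ from \cite{MS}, including the Koebe principle. If $f^n$ is a diffeomorphism on an interval $J$, then the derivative of its inverse is convex. Hence
\begin{equation}\label{eq.convex}
\big((f^n|_J)^{-1}\big)'(y)\le\frac{|J|}{\operatorname{dist}(y,\partial f^n(J))}.
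\end{equation}
Convexity of $(f')^{-1/2}$ and (L3) give $|f''(x)/f'(x)|\le C/|x|$. Also $|f^{-1}A|\le C|A|^{1/s}$.

We call $X$, or $f$, \emph{strongly transitive} if every point of $(-1,1)$ has an iterated preimage in every open interval. In that case the cylinders shrink to points, and no interval is attracted to a periodic orbit. So all periodic orbits repel, and the orbits of the \emph{critical values} $\pm1$ miss $0$. For each $n$, the partition $\cP_n$ then varies continuously under small perturbations.

\begin{lemma}\label{le.cover}
Let $X$ be strongly transitive and $J$ an open interval. For all flows near $X$, every point of $(-1,1)$ has a preimage in $J$ of bounded order.
\end{lemma}
\begin{proof}
Some subinterval of $J$ is mapped diffeomorphically over a neighbourhood of $0$, and then over one-sided neighbourhoods of $\pm1$. The rest of $(-1,1)$ is covered by finitely many diffeomorphic images of subintervals of $J$. Both facts persist.
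\end{proof}

Taking $J=(f(-1),f(1))$, whose points have two preimages, we see that a strongly transitive $f$ has positive topological entropy.

\subsection{Invariant measures}
A finite invariant measure $\mu$ of $X$ can be written as
$$\mu=\mu(\{\sigma\})\delta_\sigma+\int\!\!\int_0^{\tau(z)}\delta_{X^t(z)}\,dt\,d\hat\mu(z),$$
where $\hat\mu$ is a finite $P$-invariant measure. We call its projection $\bar\mu$ to $I$ the \emph{flux} of $\mu$. Since $P$ contracts the vertical lines, each $f$-invariant measure $\nu$ has a unique $P$-invariant lift $\hat\nu$; see \cite[Chapter 7]{AP}. So a probability $\mu$ is determined by its flux. If $\log|x|\in L^1(\nu)$, the \emph{suspension} of $\nu$ is the $\mu\in\M(X)$ with no atom at $\sigma$ and flux proportional to $\nu$.

An \emph{acip} is an absolutely continuous $f$-invariant probability. By an \emph{SRB measure} we mean the suspension of an ergodic acip. It is physical and has $\chi\ge0$.

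Put $\kappa=(s-1)\lambda_1=-(\lambda_1+\lambda_3)$. The function $\ell=\log f'+\kappa\tau$ is bounded on $\Sigma$. We define
\begin{equation}\label{eq.chi}
\chi(\mu)=\int\log f'\,d\bar\mu-\kappa\,\mu(\{\sigma\})=\int\ell\,d\hat\mu-\kappa\|\mu\|.
\end{equation}
For $z\in\Sigma$, we set $\hat\emp_T(z)=T^{-1}\sum_{j<n}\delta_{P^j(z)}$, where $n$ is the number of returns up to time $T$.

\begin{lemma}\label{le.flux}
Let $X_k\to X$.
\begin{enumerate}
\item Let $\mu_k\to\mu$, where either $\mu_k\in\M(X_k)$, or $\mu_k=\emp_{T_k}(z_k)$ for $X_k$ with $T_k\to\infty$. Then $\mu\in\M(X)$, $\hat\mu_k\to\hat\mu$ and $\int\ell_k\,d\hat\mu_k-\kappa_k\to\chi(\mu)$. In particular, $\chi$ is jointly continuous in the flow and the invariant measure.
\item Let $\mu_k$ be the suspension of a finite $f_k$-invariant measure $m_k$. Suppose that $m_k\to\bar\eta\neq0$ and $\int\log f_k'\,dm_k\to\chi(\eta)$ for a finite invariant measure $\eta$ of $X$. Then $\mu_k\to\eta/\|\eta\|$.
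\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\int\tau_k\,d\hat\mu_k\le1$, the measures $\hat\mu_k$ have bounded mass and uniformly small mass near $\{x=0\}$. So any accumulation point is $P$-invariant and gives no mass to that line. Let $\varphi$ be continuous and zero near $\sigma$. The functions $\Phi_k(z)=\int_0^{\tau_k(z)}\varphi(X_k^t(z))\,dt$ are uniformly bounded and converge locally uniformly off $\{x=0\}$, and $\int\varphi\,d\mu_k=\int\Phi_k\,d\hat\mu_k+o(1)$. Hence the accumulation point is $\hat\mu$. The functions $\ell_k$ are bounded and converge in the same way.

(2) Write $\bar\mu_k=c_km_k$. Along a subsequence, $\mu_k\to\mu$ and $c_k\to c$. By (1), $\bar\mu=c\bar\eta$ and $\chi(\mu)=c\chi(\eta)$. Then \eqref{eq.chi} gives $c\|\eta\|=1$, so $\mu=c\eta$.
\end{proof}

Let $\gamma$ be a repelling periodic orbit of $f$. We denote by $\nu_\gamma$ its invariant probability and by $\mu_\gamma$ the suspension. The measures with flux proportional to $\nu_\gamma$ form the segment $[\delta_\sigma,\mu_\gamma]$, on which $\chi$ increases from $-\kappa$ to a positive value. Let $\eta_\gamma$ be the point of this segment with $\chi=0$. If $f$ is odd, we define $\eta^*_\gamma$ in the same way from $(\nu_\gamma+\nu_{-\gamma})/2$.

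Hofbauer and Raith \cite{HR} proved that, for a transitive interval map with two monotone pieces and positive entropy, the periodic measures are dense in the invariant probabilities.

\begin{lemma}\label{le.dense}
Let $X$ be strongly transitive and let $\mu\ne\delta_\sigma$ satisfy $\chi(\mu)\le0$. Then $\mu$ is a limit of measures $\mu_k\in[\delta_\sigma,\mu_{\gamma_k}]$ with $\chi(\mu_k)=\chi(\mu)$, where $\gamma_k$ is disjoint from the orbits of $\pm1$. If $f$ is odd, $\mu$ is symmetric and $\chi(\mu)=0$, then also $\eta^*_{\gamma_k}\to\mu$.
\end{lemma}
\begin{proof}
Write $\bar\mu=c\nu$ with $\|\nu\|=1$, and take $\nu_{\gamma_k}\to\nu$. We may omit finitely many periodic orbits, because the invariant probabilities have no isolated point. The lifts converge, so
$\int\ell\,d\hat\nu=\lim\int\ell\,d\hat\nu_{\gamma_k}\ge\kappa\inf\tau>0$.
Thus $-\kappa<\chi(\mu)\le0$ and $\mu_k$ exists. Its flux is $c_k\nu_{\gamma_k}$, with $c_k\int\ell\,d\hat\nu_{\gamma_k}=c\int\ell\,d\hat\nu$. Hence $c_k\to c$ and $\mu_k\to\mu$. The symmetric case is identical.
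\end{proof}

\subsection{Rovella parameters}
A parameter is \emph{active} if it is a limit of parameters for which the orbit of $-1$ or of $1$ hits $0$. Let $\R\subset(0,a_0]$ be the set of Rovella parameters, constructed as in \cite[Section 4]{AK}. We use only the following facts, where $\lambda>1$ and $a\in\R$.
\begin{enumerate}
\item[(R1)] $(f_a^n)'(\pm1)\ge\lambda^n$ and $|f_a^{n-1}(\pm1)|\ge e^{-\alpha n}$ for all $n\ge1$.
\item[(R2)] Let $f=f_b$ with $b\le a_0$. If $x_0,\dots,x_{n-1}\notin(-\delta,\delta)$, then $(f^n)'(x)\ge c\lambda^n$. If in addition $|x_n|<\delta$, then $(f^n)'(x)\ge\lambda^n$ \cite[Lemma 4.1]{AK}.
\item[(R3)] The map $f_a$ is strongly transitive \cite[Lemma 4.1]{Me} and has a unique acip \cite{Me}, whose suspension is $\mu_a$.
\item[(R4)] The parameter $a$ is active \cite[Theorem C]{AK}. In a symmetric family, $a$ is a limit of parameters in $\R$ for which $-1$ is preperiodic \cite[Proposition 5.1 and the end of Section 5]{AK}.
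\end{enumerate}
In the construction, $\alpha$ and $\delta$ may be taken arbitrarily small while $\lambda$ stays away from $1$; then $a_0$ is taken small. We fix $\alpha$ and $\delta$ small enough for Section~\ref{se.approx}, in terms of $\lambda$ and the bounds on $f'$ and $f''/f'$.

\subsection{Perturbations}\label{ss.pert}
Let $\phi:I\to I$ be an embedding, $C^3$-close to the identity and equal to it away from $\pm1$. By changing $X_a$ in a thin flow box that ends at $\Sigma$, we can replace $P$ by $(\phi\times\mathrm{id})\circ P$ without changing $\tau$. The change is $C^1$-small, as the coordinates on $\Sigma$ are $C^3$. The new quotient map $\phi\circ f$ has negative Schwarzian derivative and critical values $\phi(\pm1)$. We restrict it to $[\phi(-1),\phi(1)]$. A M\"obius change of coordinate close to the identity restores the normalisation in (L3), and we omit it from the notation. These are the only perturbations outside the family that we use.

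\section{Statistical instability for the flows}

In this section we deduce Theorems~\ref{thA}, \ref{thB} and \ref{thD} from four propositions, which are proved in the next four sections. We write $m_\ac$ for the absolutely continuous part of $m$.

\begin{proposition}\label{pr.upper}
Let $X$ be strongly transitive and $X_k\to X$. There are sets $G_k\subset I$ of full measure with the following property. If $z_k\in G_k\times I$, if $\mu_k$ is an accumulation point of $\emp_T(z_k)$ under $X_k$, and if $\mu_k\to\mu$, then $\bar\mu_\ac$ is $f$-invariant and
$$\chi(\mu)\le\int\log f'\,d\bar\mu_\ac .$$
If moreover the $\mu_k$ are physical, the $f_k$ are odd and $\chi(\mu)>0$, then $\mu$ is symmetric.
\end{proposition}

\begin{proposition}\label{pr.sinks}
Let $a$ be an active parameter of a family, with $X_a$ strongly transitive. Every $\mu\in\M(X_a)$ with $\chi(\mu)\le0$ is a limit of measures on attracting periodic orbits of flows $X_b$ with $b\to a$. Every $f_a$-invariant probability is a limit of measures on super-attractors of maps $f_b$ with $b\to a$.
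\end{proposition}

\begin{proposition}\label{pr.approx}
Let $a\in\R$. There are strongly transitive flows $X_k\to X_a$, with both critical values preperiodic, which have acips whose suspensions converge to $\mu_a$. In a symmetric family one may take $X_k=X_{b_k}$ with $b_k\in\R$.
\end{proposition}

A family is \emph{pinned} if a fixed iterate of $1$ is, for all parameters, the continuation of a repelling periodic point. Consider a Lipschitz family that is symmetric or pinned. Let $\N$ be the set of parameters $b$ such that $X_b$ is strongly transitive, $f_b^n(0^+)$ is a periodic point $p(b)$ for some $n$, and this relation with the continuation of $p$ fails at some parameters arbitrarily close to $b$.

\begin{proposition}\label{pr.trap}
Each $f_b$ with $b\in\N$ has a unique acip, whose suspension $\mu_b$ is an SRB measure. Let $b_0\in\N$ and let $\gamma$ be a periodic orbit of $f_{b_0}$. Put $\eta=\eta^*_\gamma$ in the symmetric case and $\eta=\eta_\gamma$ in the pinned case. For every $u\in[0,1]$, the measure $u\mu_{b_0}+(1-u)\eta$ is a limit of measures $\mu_b$ with $b\in\N$ and $b\to b_0$.
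\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thA}, \ref{thB} and \ref{thD}]
Let $\mu$ be a limit of physical measures of flows converging to $X_a$. By Proposition~\ref{pr.upper} and (R3), $\bar\mu_\ac=u\bar\mu_a$ and $\chi(\mu)\le u\chi(\mu_a)$ for some $u\ge0$. Uniqueness of lifts gives $\mu\ge u\mu_a$. Hence $\mu\in\C_a$. By continuity of $\chi$, limits of measures on attracting periodic orbits have $\chi\le0$, and limits of SRB measures have $\chi\ge0$. Together with Proposition~\ref{pr.sinks} and the fact that $\mu_a\in\mathcal L_a$, this proves Theorem~\ref{thB}(1) and Theorem~\ref{thD}.

Take $X_k$ from Proposition~\ref{pr.approx}. Let $\beta\ge0$ be a smooth function equal to $1$ near $-1$, whose support misses the orbits of $1$ and $f_k(-1)$. The maps $(\mathrm{id}+t\beta)\circ f_k$, for small $t\ge0$, define a pinned Lipschitz family as in Subsection~\ref{ss.pert}, and $0\in\N$. Apply Proposition~\ref{pr.trap} to the continuation of a periodic orbit $\gamma$ of $f_a$, and let $k\to\infty$. We find that $u\mu_a+(1-u)\eta_\gamma$ is a limit of SRB measures. By Lemma~\ref{le.dense}, the $\eta_\gamma$ are dense in $\{\chi=0\}$. In view of \eqref{eq.C}, Theorem~\ref{thA} follows.

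In a symmetric Lipschitz family, the parameters $b_k$ of Proposition~\ref{pr.approx} are active, so they lie in $\N$. The same argument, now inside the family, gives $u\mu_a+(1-u)\eta\in\mathcal L_a$ for all symmetric $\eta$ with $\chi(\eta)=0$. Since $\mu_a$ is symmetric by uniqueness, these are all the symmetric elements of $\C_a$ with $\chi\ge0$. The last assertion of Proposition~\ref{pr.upper} completes the proof of Theorem~\ref{thB}(2).
\end{proof}

\section{The obstruction}\label{se.upper}

Here we prove Proposition~\ref{pr.upper}. Let $m_j(x)$ be the image under $f^j$ of normalised Lebesgue measure on $Z_j(x)$. It is the conditional law of $x_j$ given $\cP_j$. For a finite measure $m$, put
$$H_L(m)=-\sum_{Z\in\cP_L}m(Z)\log\frac{m(Z)}{\|m\|}.$$
This function is homogeneous, concave and non-negative, hence superadditive and monotone.

\begin{lemma}\label{le.mart}
For any $f$ as in {\rm(L3)}, almost every $x$, every $L$ and every cylinder $Z$,
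\begin{gather}
\log(f^n)'(x)\le-\log|Z_n(x)|+o(n)\le\frac1L\sum_{j<n}H_L(m_j(x))+o(n),\label{eq.info}\\
\sum_{j<n}\big(1_Z(x_j)-m_j(x)(Z)\big)=o(n).\label{eq.freq}
\end{gather}
\end{lemma}
\begin{proof}
We have $\int(f^n)'(x)|Z_n(x)|\,dx=\sum_{Z\in\cP_n}|f^n(Z)||Z|\le4$. The first inequality follows by the Borel--Cantelli lemma.

The function $\iota_j=\log(|Z_j|/|Z_{j+L}|)$ is $\cP_{j+L}$-measurable. Given $\cP_j$, it has mean $H_L(m_j)$ and second moment bounded in terms of $L$. The strong law for martingale differences, applied on each residue class modulo $L$, gives $\sum_{j<n}(\iota_j-H_L(m_j))=o(n)$. Since $\sum_{j<n}\iota_j\ge-L\log|Z_n|-O(1)$, the second inequality follows. The same strong law gives \eqref{eq.freq}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.upper}]
Let $G_k$ be the set of points that never hit $0$ and satisfy Lemma~\ref{le.mart} for $f_k$. Write $z_k=(x^k,y^k)$. Choose $T_k\to\infty$ so that $\emp_{T_k}(z_k)\to\mu$, and so that the errors in Lemma~\ref{le.mart} are at most $T_k/k$ for $L\le k$ and cylinders of order at most $k$. Here $n=n_k\le CT_k$ is the number of returns up to time $T_k$. Along a subsequence, the measures
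$$Q_k=\frac1{T_k}\sum_{j<n_k}\delta_{m_j(x^k)}$$
converge to a finite measure $Q$ on the compact space of probabilities on $I$.

The preimages of $0$ under $f$ are dense and have continuations. By \eqref{eq.freq} and Lemma~\ref{le.flux}, comparing distribution functions at these points gives $\int m\,dQ=\bar\mu$. The measure $\bar\mu$ is invariant and has no atom at $0$. So $Q$-almost every $m$ gives no mass to the endpoints of cylinders, and $\int H_L\,dQ_k\to\int H_L\,dQ$, where the first $H_L$ refers to $f_k$. The first $n_k$ return times add up to at most $T_k$. Therefore Lemma~\ref{le.flux} and \eqref{eq.info} give
\begin{equation}\label{eq.chiQ}
\chi(\mu)\le\liminf_k\frac1{T_k}\log(f_k^{n_k})'(x^k)\le\frac1L\int H_L(m)\,dQ .
\end{equation}

Each $m$ in the support of $Q$ is a limit of probabilities with convex densities on intervals. By \eqref{eq.convex}, these densities are locally bounded in the interior of the limit interval. So they converge locally uniformly there, along a subsequence. Thus $m$ is the sum of $m_\ac$ and at most two atoms, and $H_L(m)\le H_L(m_\ac)+\log3$. Since $\int m_\ac\,dQ\le\bar\mu_\ac$, we get
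$$\chi(\mu)\le\frac1L\big(H_L(\bar\mu_\ac)+\|Q\|\log3\big).$$
The measure $f_*\bar\mu_\ac$ is absolutely continuous and at most $\bar\mu$, so it equals $\bar\mu_\ac$. As $L\to\infty$, the right side tends to the entropy of $\bar\mu_\ac$. The cylinders generate, so by Rokhlin's formula this entropy is $\int\log f'\,d\bar\mu_\ac$.

Now assume that the $\mu_k$ are physical, the $f_k$ are odd and $\chi(\mu)>0$. For large $k$ we have $\chi(\mu_k)>0$, so $\bar\mu_k\ne0$. Let $B_k$ be the basin of $\bar\mu_k/\|\bar\mu_k\|$ under $f_k$. Choose $z_k$ in the basin of $\mu_k$, with $x^k\in G_k$ a density point of $B_k$. The derivative of $f_k^n$ at $x^k$ grows exponentially, so $|Z_j(x^k)|\to0$ by \eqref{eq.info}. Hence $m_j(x^k)(B_k)\to1$ as $j\to\infty$. We take $T_k$ so large that the terms with $m_j(x^k)(B_k)<1-1/k$ do not contribute to $Q$.

By \eqref{eq.chiQ}, some $m$ in the support of $Q$ has $m_\ac\neq0$. Along a subsequence, the densities that approximate it are bounded below on a fixed interval $J$. So $|J\setminus B_k|\to0$. A subinterval of $J$ is mapped diffeomorphically by an iterate of $f$ over a symmetric neighbourhood $V$ of $0$, and this persists for $f_k$. Hence $|V\setminus B_k|\to0$, and $B_k$ meets $-B_k$. Since $f_k$ is odd, $\bar\mu_k$ is invariant under $x\mapsto-x$, and so is $\bar\mu$.
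\end{proof}

\section{Attracting periodic orbits}\label{se.sinks}

We prove Proposition~\ref{pr.sinks}. Fix a periodic orbit $\gamma$ of $f_a$, of period $\pi$, disjoint from the orbits of $\pm1$. The first lemma follows an argument of Ma\~n\'e, Sad and Sullivan \cite{MSS}.

\begin{lemma}\label{le.land}
There are parameters $b_1$ arbitrarily close to $a$ at which a critical value lands on $\gamma(b_1)$, while this relation fails at parameters arbitrarily close to $b_1$.
\end{lemma}
\begin{proof}
Let $\omega$ be a small compact interval that is a neighbourhood of $a$. Say that $b\in\omega$ has \emph{order} $n$ if $f_b^n$ sends a critical value into $\gamma(b)$ with no earlier visit to $0$.

Suppose that no parameter has finite order. Then every preimage $q$ of $\gamma$ has a continuation $q(b)\ne0$ over $\omega$. Indeed, the continuation can stop only if an iterate of $q(b)$ tends to $0$ or $\pm1$, and this produces a parameter of finite order. Since $a$ is active, there is a least $i$ such that $f_{b_*}^i(c)=0$ for some $b_*\in\omega$ and $c=\pm1$. The function $b\mapsto f_b^i(c)$ is continuous on $\omega$. Choose $q$ strictly between $0$ and $f_a^i(c)$. Then $f_b^i(c)=q(b)$ for some $b$ between $a$ and $b_*$, a contradiction.

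Let $n$ be the least order that occurs. The set of parameters of order $n$ is closed, because a visit to $0$ in the limit would give a smaller order. It does not contain $a$. Take for $b_1$ its point nearest to $a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.sinks}]
Reflecting if necessary, we assume that $\xi(b)=f_b^n(0^+)$ satisfies $\xi(b_1)=p(b_1)$, with $p\in\gamma$. Take $b_2$ as close to $b_1$ as we like, with $\xi(b_2)\ne p(b_2)$. Let $h_b$ be the local inverse of $f_b^\pi$ at $p(b)$, and $\Lambda(b)>1$ the multiplier. The map $f_a$ has preimages of $0$ near $p$ on both sides. So, for $b$ near $a$, there is an inverse branch $\psi_b$ of some $f_b^l$ that sends a neighbourhood of $0$ into the domain of $h_b$, on the same side of $p$ as $\xi(b_2)$.

Fix $\vartheta>\log\Lambda(a)/(s-1)$, take $b_1$ so close to $a$ that this inequality holds at $b_1$, and put $t_N=e^{-\vartheta N}$. Consider the equation
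\begin{equation}\label{eq.close}
f_b^n(t_N)=h_b^N\psi_b(t_N).
\end{equation}
At $b_1$, the left side is within $O(t_N^s)=o(\Lambda^{-N})$ of $p$, and the right side is at distance comparable to $\Lambda^{-N}$. At $b_2$, the left side tends to $\xi(b_2)$ and the right side to $p(b_2)$. So for large $N$ there is a solution $b$ between $b_1$ and $b_2$. Letting $b_2\to b_1$ slowly, we obtain solutions that tend to $b_1$ as $N\to\infty$.

For such a solution, $t_N$ is periodic with period $n+N\pi+l$. The other points of its orbit stay away from $0$, and all but $o(N)$ of them are asymptotically on $\gamma(b_1)$. Its multiplier is
$$\exp\big(N(\log\Lambda(b_1)-(s-1)\vartheta)+o(N)\big)<1 .$$
So it lifts to an attracting periodic orbit of $X_b$. If $T$ is the flow period of $\gamma(b_1)$, this orbit has period $N(T+\vartheta/\lambda_1)+o(N)$ by (L2). By Lemma~\ref{le.flux}, its measure converges to
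$$\frac{T\mu_{\gamma(b_1)}+(\vartheta/\lambda_1)\delta_\sigma}{T+\vartheta/\lambda_1}.$$
Now let $b_1\to a$ and vary $\vartheta$. We obtain every point of $(\delta_\sigma,\mu_\gamma]$ with $\chi<0$. The set of limits is closed, so Lemma~\ref{le.dense} gives the first assertion.

Solving \eqref{eq.close} with $0^+$ in place of $t_N$ gives super-attractors whose measures converge to $\nu_{\gamma(b_1)}$. The density of periodic measures gives the second assertion.
\end{proof}

\section{Approximation by preperiodic flows}\label{se.approx}

We prove Proposition~\ref{pr.approx}. Call a map $f$ as in (L3) \emph{good} if it satisfies (R2) and $(f^n)'(\pm1)\ge\lambda^{n/2}$ for all $n$. The constants in this section are uniform over good maps near $f_a$. We use the bound periods of \cite{BLS} and a counting argument that goes back to Hofbauer \cite{Ho}.

\begin{lemma}\label{le.shrink}
If $f$ is good, then $|Z|\le C\lambda^{-n/(9s)}$ for all $Z\in\cP_n$. Every ergodic invariant probability of $f$ has positive Lyapunov exponent.
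\end{lemma}
\begin{proof}
Put $c_j=f^j(-1)$ and $D_j=(f^j)'(-1)$. For $0<x<\delta$, let $p=p(x)$ be the least integer with $x^sD_p/|c_p|>\epsilon_0(p+1)^{-2}$. If $\epsilon_0$ is small, the bound on $f''/f'$ shows by induction that $f^j$ has distortion at most $2$ on $[-1,f(x)]$ for $j\le p$. Hence
$$(f^{p+1})'(x)\ge cx^{s-1}D_p\ge\frac{c\,(D_p|c_p|^{s-1})^{1/s}}{(p+1)^2}\ge\frac{c\,D_{p+1}^{1/s}}{(p+1)^2}.$$
Since $D_p\le K_1^p$ and $|c_p|^{s-1}\ge K_1^{-p-1}$, the integer $p$ is large when $\delta$ is small. So $(f^{p+1})'(x)\ge\lambda^{(p+1)/(4s)}$. Minimality of $p$ gives $x^s\le\lambda^{-(p-1)/2}$. The same holds for negative $x$.

Call a time $j$ \emph{free} for $x$ unless $i<j\le i+p(x_i)$ for an earlier free time $i$ with $|x_i|<\delta$. By (R2), $(f^j)'(x)\ge c\lambda^{j/(4s)}$ at free times. This gives the assertion on exponents.

Consider the points of $Z$ whose last free time up to $n$ is $j$, and recall that $f^j$ is injective on $Z$. If $j\ge n/2$, they have measure at most $C\lambda^{-n/(8s)}$. If $j<n/2$, then $p(x_j)>n/2$, so $|x_j|\le C\lambda^{-n/(4s)}$, and they have measure at most $C\lambda^{-n/(4s)}$. Sum over $j$.
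\end{proof}

Given an interval $J$ and $x\in J$, let $r_j(x)$ be the distance from $x_j$ to the boundary of $f^j(Z_j(x)\cap J)$.

\begin{lemma}\label{le.count}
There are $\varrho>0$ and $\theta<1$, with $\theta$ depending only on $\lambda$ and $s$, such that for every $J$, every $Z\in\cP_j$ and every $q\ge1$,
$$\big|f^j\{x\in Z\cap J:\ r_i(x)<\varrho\text{ for }j<i\le j+q\}\big|\le C\theta^q .$$
In particular, if $|J|>C\theta^q$, then for some $i\le q$ a subinterval of $J$ is mapped diffeomorphically by $f^i$ onto an interval of length $2\varrho$.
\end{lemma}
\begin{proof}
Fix $L$ with $\theta=4^{1/L}\lambda^{-1/(9s)}<1$, and let $\varrho$ be less than the length of every element of $\cP_L$. If $r_i(x)<\varrho$, then $x_i$ lies in one of at most four elements of $\cP_L$, and these are determined by $Z_i(x)$. So the set in the statement meets at most $C4^{q/L}$ elements of $\cP_q$. Apply Lemma~\ref{le.shrink}.
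\end{proof}

The next lemma is a version of the stability theorem of \cite{AS} that also applies outside the family.

\begin{lemma}\label{le.stab}
Let $X_k\to X_a$, with $a\in\R$ and $f_k$ good. For large $k$, the map $f_k$ is strongly transitive and has an acip $\nu_k$, and the suspensions of the $\nu_k$ converge to $\mu_a$.
\end{lemma}
\begin{proof}
Strong transitivity follows from Lemma~\ref{le.count} and from Lemma~\ref{le.cover} applied to finitely many intervals of length $\varrho$.

Write $f=f_k$ and take $J=I$. Let $E_{j,q}$ be the set of $x$ such that $r_j(x)\ge\varrho$ or $j=0$, and $r_i(x)<\varrho$ for $j<i\le j+q$. For each $n$, the sets $E_{n-q,q}$ cover almost all of $I$. By \eqref{eq.convex} and Lemma~\ref{le.count}, $|E_{j,q}|\le C\theta^q$ and $|E_{j,q}\cap f^{-j-q}A|\le C|f^{-q}A|$. Hence
$$|f^{-n}A|\le C\sum_{q\ge0}\min\{\theta^q,|f^{-q}A|\}.$$
This tends to $0$ with $|A|$, uniformly in $n$ and $k$. If $|x_n|<\epsilon$, then $r_{n+i}(x)\le K_1^i\epsilon<\varrho$ for $1\le i\le c\log(1/\epsilon)-C$. Hence also $|f^{-n}(-\epsilon,\epsilon)|\le C\epsilon^c$.

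So an accumulation point $\nu_k$ of the averages of the iterates of normalised Lebesgue measure is an acip with the same bounds. Every accumulation point of $(\nu_k)_k$ is an acip of $f_a$, and this acip is unique. The functions $\log f_k'$ are uniformly integrable, so Lemma~\ref{le.flux}(2) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.approx}]
For symmetric families, combine (R4) with Lemma~\ref{le.stab}.

In general, put $f=f_a$, and let $c_j,D_j$ be as above. The map $f$ has an orbit of period two outside $(-\delta,\delta)$, whose multiplier is at least $\lambda^2$ by (R2). Fix a finite set $Y$ of preimages of this orbit that meets every subinterval of $I$ of length $\varrho$.

For large $n$, let $m\le n$ maximise $D_j$ over $j\le n$. Put $t=e^{-2\alpha n}/D_m\le\lambda^{-n}$. By (R1), $\sum_{j<m}tD_j/|c_j|\le ne^{-\alpha n}$. So, for $j\le m$, the map $f^j$ has distortion $1+o(1)$ on $(-1,-1+t)$, and for $j<m$ the image stays at distance at least $|c_j|/2$ from $0$. The $m$-th image has length at least $e^{-2\alpha n}/2$.

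By Lemma~\ref{le.count}, for some $i\le3\alpha n/|\log\theta|$, a subinterval of this image is mapped by $f^i$ onto an interval of length $2\varrho$. Choose a point of $Y$ in the middle half of that interval, and pull it back to $y^+\in(-1,-1+t)$. Put $y'=f^m(y^+)$. From \eqref{eq.convex} and $f'\le K_1$ we get
$$|f^l(y')|\ge cK_1^{-i}\quad\text{and}\quad(f^l)'(y')\ge cK_1^{-i}\qquad(0\le l\le i).$$
Recall that $D_m\ge\lambda^n$. If $\alpha$ is small and $n$ is large, it follows that for all $j\ge0$
$$(f^j)'(y^+)\ge\lambda^{j/2}\quad\text{and}\quad|f^j(y^+)|>\epsilon:=e^{-C_1\alpha n},$$
where $C_1$ depends only on $\lambda,s,K_1$. In the same way we find a preperiodic point $y^-\in(1-\lambda^{-n},1)$ with these properties.

The image of $I\setminus(-\epsilon,\epsilon)$ stays at distance $c\epsilon^s$ from $\pm1$. Choose $\phi$ equal to the identity on this image, with $\phi(\mp1)=y^\pm$ and
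$$\|\phi-\mathrm{id}\|_{C^3}\le C\lambda^{-n}\epsilon^{-3s}.$$
For small $\alpha$ this tends to $0$ as $n\to\infty$. The map $\phi\circ f$ equals $f$ outside $(-\epsilon,\epsilon)$. So it satisfies (R2), and its critical orbits are the $f$-orbits of $y^\pm$. Thus it is good, in the original coordinate, and its critical values are preperiodic. Subsection~\ref{ss.pert} and Lemma~\ref{le.stab} finish the proof.
\end{proof}

\section{Intermittency}\label{se.trap}

We prove Proposition~\ref{pr.trap} and Theorem~\ref{thC}. The family is Lipschitz, and symmetric or pinned. Let $\N_\gamma$ be the set of $b\in\N$ at which $-1$ lands on the continuation of $\gamma$, and for which this relation fails on a whole one-sided punctured neighbourhood of $b$.

\subsection{An induced map}
Let $b_0\in\N$ and $\xi(b)=f_b^n(0^+)$, so that $\xi(b_0)=p(b_0)$ has some period $\pi$. The local inverse $h_b$ of $f_b^\pi$ contracts a small neighbourhood $W$ of $p$. In $W$, on each side of $p$, fix a preimage $q^\pm$ of $\gamma$ and a preimage of $0$. In the pinned case, make similar choices at the periodic point on which $1$ lands. All these points have continuations.

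Take a small symmetric open interval $V'$ around $0$. For $b$ near $b_0$, we may assume that $\overline{V'}$ is disjoint from the critical orbits of $f_{b_0}$, from $f_b^i(W)$ for $i<\pi$, and from the orbits of $q^\pm(b)$. We may also assume that the inverse branches $\psi_b:V'\to W\setminus\{p\}$ at the chosen preimages of $0$ are defined, with intermediate images disjoint from $\overline{V'}$.

For a large $M$, define $v=v(b)>0$ near $0$ by $f_b^n(v)=h_b^M(q^+)$. The orbit of $f_b(v)$ avoids $\overline{V'}$ and lands on $\gamma$. Put $v^-=-v$ in the symmetric case; in the pinned case, define $v^-<0$ by the same construction on the left. Let $V=(v^-,v)$. We fix $M$ so large that the Koebe principle gives distortion at most $2$ over $V$ for inverse branches defined on $V'$.

By Ma\~n\'e's theorem \cite[Chapter III]{MS}, $f_{b_0}$ is uniformly expanding along orbits that avoid a neighbourhood of $0$. This persists for nearby $b$. By the usual distortion argument, the measure of the set of points that avoid $V$ for $k$ iterates decays exponentially, uniformly in $b$. So the first return time $r_1$ to $V$ satisfies, for some $\theta<1$ and all $b$ near $b_0$,
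\begin{equation}\label{eq.tail}
|\{x\in V:\ r_1(x)>k\}|\le C\theta^k .
\end{equation}

We consider parameters $b$ near $b_0$ of two types.
\begin{enumerate}
\item[(i)] The orbit of $-1$ avoids $V'$. Put $V_1=\emptyset$.
\item[(ii)] For some $v_1\in(0,v)$ and $N'$, the map $R=f^{N'}$ sends $(0,v_1]$ increasingly onto $(R(0^+),v]$, with $R(0^+)>0$ and intermediate images disjoint from $\overline{V'}$. The orbit of $-1$ meets $V'$ only in $(0,v_1]\cup\{v\}$. Put $V_1=[-v_1,v_1]$ in the symmetric case and $V_1=[0,v_1]$ in the pinned case.
\end{enumerate}
The orbit of $1$ is the mirror image of that of $-1$, or it avoids $V'$. For $x\in V$, let $F(x)=f^{r(x)}(x)$ be the first return to $V$ after a visit to $V\setminus V_1$. A visit at time $0$ counts.

\begin{lemma}\label{le.markov}
Each branch of $F$ maps onto $V$, and extends inside $V$ to a diffeomorphism onto $V'$.
\end{lemma}
\begin{proof}
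Let $r=r(x)$ and let $r'<r$ be the time of the visit to $V\setminus V_1$. Let $Z\ni x$ be the largest interval that $f^r$ maps diffeomorphically into $V'$. For $i<r$, the closure of $f^i(Z)$ contains no endpoint of $V$, since the endpoints never return to $\overline{V'}$. So $Z$ and $f^{r'}(Z)$ have closure in $V$, and $f^i(Z)$ is disjoint from $V$ for $r'<i<r$.

Suppose that $f^r(Z)\ne V'$. Then an endpoint of $Z$ is sent to $0$ at a time at most $r'$, and into $V'$ at time $r$. The corresponding endpoint $w$ of $f^{r'}(Z)$ is $0$ or a point of a critical orbit. This is impossible for type (i). For type (ii), up to symmetry, $0\le w\le v_1<x_{r'}$. So $v_1$ is in the closure of $f^{r'}(Z)$. The orbit of $v_1$ returns to $\overline{V'}$ only at time $N'$, at the point $v$. Hence $r-r'=N'$ and $x_r>v$, a contradiction.

Finally, before time $r$, the images of the part of $Z$ that is mapped onto $V$ contain no endpoint of $V$ or $V_1$. So that part is a branch of $F$.
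\end{proof}

Thus all iterates of $F$ have distortion at most $2$. Suppose that $b$ is of type (i), or of type (ii) with $R^j(0^+)=v_1$ for some $j$. Then almost every point enters $V$, and $F$ is defined almost everywhere, with $r$ integrable. By the standard theory of full branch maps \cite[Chapter V]{MS}, the cylinders of $F$ shrink and $F$ has an ergodic invariant density $\rho$ with $1/2\le\rho\le2$. In the symmetric case $\rho$ is even. The measure
$$m_b=\int_V\sum_{i<r(x)}\delta_{f^i(x)}\,\rho(x)\,dx$$
is finite, invariant and ergodic, and after normalisation it is the unique acip. Every interval contains a subinterval that is mapped onto $V$. So $X_b$ is strongly transitive, by Lemma~\ref{le.cover}. The case $b=b_0$ gives the first assertion of Proposition~\ref{pr.trap}.

Let $m_b'$ be the part of $m_b$ that comes from $x\in V\setminus V_1$. Suppose that $b\to b_0$ with $|V_1|\to0$, and that $m_b'\to m'$. For almost every $x$, the orbit up to the first return to $V$ converges. By \eqref{eq.tail} and dominated convergence,
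\begin{equation}\label{eq.regular}
\tfrac14m_{b_0}\le m'\le4m_{b_0}\qquad\text{and}\qquad\int\log f_b'\,dm_b'\to\int\log f_{b_0}'\,dm' .
\end{equation}
For the second assertion we used that $m_b'$ has density at most $2$ on $V$. If $m'$ is invariant, then it is a multiple of $m_{b_0}$, by ergodicity.

\begin{lemma}\label{le.move}
There are $b\in\N_\gamma$ with $b\to b_0$ and $\mu_b\to\mu_{b_0}$.
\end{lemma}
\begin{proof}
Take $b'$ close to $b_0$ with $\xi(b')\ne p(b')$, and let $q=q^\pm$ be on the side of $\xi(b')$. For large $N$, the function $\xi(b)-h_b^N(q(b))$ changes sign between $b_0$ and $b'$. Its zero nearest to $b_0$ is of type (i) and lies in $\N_\gamma$. Let $b'\to b_0$, and apply \eqref{eq.regular} and Lemma~\ref{le.flux}(2).
\end{proof}

\subsection{Prescribing the weight}\label{ss.weight}
From now on $b_0\in\N_\gamma$ and $p\in\gamma$. On a one-sided punctured neighbourhood of $b_0$, the point $\xi(b)$ stays on one side of $p(b)$. Let $\psi_b$ be the branch on that side, and $l$ its order.

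For large $N$, this neighbourhood contains a compact interval $\omega_N$ on which $\xi(b)=h_b^N\psi_b(t(b))$, where $t(b)$ is $0$ at one endpoint $b^-$, is $v(b)$ at the other, and lies strictly between these values in the interior. The intervals $\omega_N$ are pairwise disjoint and tend to $b_0$. In the interior of $\omega_N$ we have a map $R$ as in (ii), with $N'=n+N\pi+l$ and $R(0^+)=t(b)$.

Starting from $b^-$, let $b_1$ be the first parameter at which $R(0^+)=v_1$. Between $b^-$ and $b_1$, the point $R^2(0^+)$ moves continuously from $0$ to $v$. Let $b_2$ be the first parameter at which it equals $v_1$. By induction we get a monotone sequence $b_j\in\omega_N$ such that $R^j(0^+)=v_1$ at $b_j$, and $R^j(0^+)<v_1$ before $b_j$. Each $b_j$ is of type (ii) and lies in $\N_\gamma$. At $b_j$ the orbit of $0^+$ under $R$ increases, so $R(x)>x$ on $(0,v_1]$.

\begin{lemma}\label{le.step}
There is $C_*$, depending only on $K_0,K_1,s$, with the following property. For every $\varepsilon>0$ there are $t\in[\varepsilon/C_*,C_*\varepsilon]$ and parameters $b\in\N_\gamma$ with $b\to b_0$ and $\mu_b\to(\mu_{b_0}+t\eta)/(1+t)$.
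\end{lemma}
\begin{proof}
We estimate $R$ first. On $f((0,v_1])$, the derivative of $f^{N'-1}$ is within a factor $3$ of
$$D_N(b)=(f_b^{n-1})'(-1)/(h_b^N\psi_b)'(0).$$
By linearisation at $p$, the ratio $D_N(b)/\Lambda(b)^N$ converges uniformly to a positive continuous function. The multiplier $\Lambda(b)$ is Lipschitz. Since $\sum|\omega_N|<\infty$, we may restrict to a subsequence with $N|\omega_N|\to0$. Then $D_N$ is constant on $\omega_N$ up to a factor $1+o(1)$. Write one of its values as $d^{1-s}$. For $b\in\omega_N$ and $0<x\le v_1$,
\begin{equation}\label{eq.R}
\tfrac14K_0(x/d)^{s-1}\le R'(x)\le4K_1(x/d)^{s-1},
\end{equation}
and $e^{-CN}\le d\le e^{-cN}$, $v_1\le e^{-cN}$.

Take $b=b_j$, with $j=\lceil\beta/(N'd)\rceil$ and $\beta>0$ to be chosen. From \eqref{eq.R} and $R(x)>x$ we get constants $c_0,C_0$, depending only on $K_0,K_1,s$, such that
$$R(0^+)\ge c_0d\qquad\text{and}\qquad R(x)\ge2x\ \text{ for }C_0d\le x\le v_1 .$$
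Call each point of an $R$-orbit that lies in $V_1$ a \emph{passage}, and let $i(x)$ be the number of passages of $x$. Then $i(x)\le j$, with equality on $(0,R(0^+))$. At most $CN$ passages of an orbit lie beyond $C_0d$. Hence
\begin{equation}\label{eq.pass}
c_0dj\le\int_0^{v_1}i(x)\,dx\le C_0dj+CNv_1 .
\end{equation}
Write $m_b=m_b'+m_b''+m_b'''$. Here $m_b''$ collects the $N'$ iterates that start at each passage, and $m_b'''$ collects the iterates after the exit from $V_1$.

\smallskip\noindent\emph{The passages.} Since $N'dj\to\beta$, \eqref{eq.pass} shows that along a subsequence $\|m_b''\|\to B\in[c_0\beta/2,4C_0\beta]$. Each passage spends all but $o(N)$ iterates asymptotically on $\gamma$ or on its mirror image. So $m_b''\to B\bar\eta/\|\bar\eta\|$.

The integral $\int\log f_b'\,dm_b''$ is the sum of $\log R'$ over the passages, integrated against $\rho$. Passages in $[c_0d,C_0d]$ have $|\log R'|\le C$, and contribute $O(1/N)$ by \eqref{eq.pass}. Passages beyond $C_0d$ contribute $O(N^2v_1)$. Only the first passage of an orbit can lie below $c_0d$, and these contribute $O(Nv_1)$. Thus $\int\log f_b'\,dm_b''\to0$.

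\smallskip\noindent\emph{The exit.} Let $\zeta$ be the image of Lebesgue measure on $(0,v_1)$ under the exit map. This map has $j\le e^{CN}$ branches $R^i$, $1\le i\le j$, each onto $(v_1,v)$. For $i<j$, the inverse of $R^i$ extends to the interval from $R^{j-1}(0^+)$ to the right endpoint of $V'$. Also
$$v_1-R^{j-1}(0^+)\ge(v-v_1)/\sup R'\ge e^{-CN}.$$
By \eqref{eq.convex}, these inverses have derivative at most $e^{CN}$ on $(v_1,v)$. For $i=j$, compose the case $j-1$ with the estimate $|R^{-1}A|\le C|A|^{1/s}$, which follows from \eqref{eq.R}. We obtain $\zeta(A)\le e^{CN}|A|^{1/s}$. So \eqref{eq.tail} gives
$$\|m_b'''\|\le C\sum_{k\ge0}\min\{v_1,e^{CN}\theta^{k/s}\}\le CNv_1+o(1/N).$$
On the support of $m_b'''$ we have $|x|\ge c_0d$, so $|\log f_b'|\le CN$. Hence $\|m_b'''\|$ and $\int\log f_b'\,dm_b'''$ both tend to $0$.

\smallskip
Along a further subsequence, $m_b\to m'+B\bar\eta/\|\bar\eta\|$. This limit is invariant, and hence so is $m'$. By \eqref{eq.regular}, $m'=Am_{b_0}$ with $1/4\le A\le4$. Write $m_{b_0}=A_0\bar\mu_{b_0}$. Since $\chi(\eta)=0$, Lemma~\ref{le.flux}(2) shows that $\mu_b$ converges to the normalisation of $AA_0\mu_{b_0}+B\eta/\|\bar\eta\|$. Choose $\beta=\varepsilon A_0\|\bar\eta\|$.
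\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.trap}]
Let $b_0\in\N$. Let $S$ be the set of $u\in[0,1]$ such that $u\mu_{b_0}+(1-u)\eta$ is a limit of measures $\mu_b$ with $b\in\N_\gamma$ and $b\to b_0$. It is closed, and it contains $1$ by Lemma~\ref{le.move}. Let $u\in S$ and $\varepsilon>0$. Apply Lemma~\ref{le.step} at each parameter of a sequence that realises $u$. Since $\eta$ depends continuously on the parameter, a diagonal argument gives $u/(1+t)\in S$ for some $t\in[\varepsilon/C_*,C_*\varepsilon]$. Repeating this, we see that $S$ is $C_*\varepsilon$-dense in $[0,1]$. Hence $S=[0,1]$.
\end{proof}

\subsection{Flows without physical measures}
\begin{proof}[Proof of Theorem~\ref{thC}]
Let $\mathcal K$ be the closure of $\N$ in $(0,a_0]$. It contains $\R$, by (R4). By Lemma~\ref{le.cover} applied to intervals with rational endpoints, strong transitivity is residual in $\mathcal K$.

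Fix a repelling periodic orbit $\gamma$ continued over an open interval $O$ of parameters, a rectangle $J\times J'\subset\Sigma$, and an integer $k$. Countably many choices, with rational endpoints, will suffice. Let $E_b$ be the set of $z\in\Sigma$ such that $\emp_T(z)$ is at distance less than $1/k$ from $\eta_{\gamma(b)}$ for some $T>k$, in a fixed metric for the weak* topology. The condition
\begin{equation}\label{eq.baire}
|E_b\cap(J\times J')|>\tfrac1{13}|J\times J'|
\end{equation}
is open in $b$. We claim that it is dense in $\mathcal K\cap O$.

By Lemma~\ref{le.move}, it is enough to approximate $b_0\in\N_\gamma\cap O$. For large $N$, let $b_\infty\in\mathcal K\cap\omega_N$ be the limit of the sequence $(b_j)_j$ of Subsection~\ref{ss.weight}. At $b_\infty$ we have $R(x)\ge x$, which forces $R(0^+)>0$. Also $R^j(0^+)<v_1$ for all $j$. So $b_\infty$ is of type (ii), and $R^j(0^+)$ increases to a fixed point $x_*$ with $R'(x_*)=1$. Since $SR<0$ and $R(x)\ge x$, there is no other fixed point. Thus $(0,x_*]$ is attracted to $x_*$, and the points of $(x_*,v_1]$ leave $V_1$.

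By Lemma~\ref{le.markov} and bounded distortion, almost every point of $V$ eventually enters $[-x_*,x_*]$. By symmetry, at least half of $V$ is attracted to the orbit of $x_*$. The flow measure on this orbit has $\chi=0$, and its normalised flux tends to $\nu_\gamma$ as $N\to\infty$. So it tends to $\eta_{\gamma(b_0)}$.

At $b_0$, Lemma~\ref{le.markov} and Vitali's theorem cover more than half of $J$ by finitely many disjoint intervals, each mapped onto $V$ by an iterate with distortion less than $3$. This persists at $b_\infty$ for large $N$. So at least one twelfth of $J$ is attracted to the orbit of $x_*$, and \eqref{eq.baire} holds at $b_\infty$. This proves the claim.

For $b$ in a residual subset of $\mathcal K$, the map $f_b$ is strongly transitive and \eqref{eq.baire} holds for all choices with $b\in O$. By the Lebesgue density theorem, each set $E_b$ then has full measure. So, for almost every $z$, the closed set $\mathcal V(z)$ contains every $\eta_\gamma$. By Lemma~\ref{le.dense} it contains $\{\chi=0\}$. In particular there is no physical measure.

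The fluxes of the $\eta_\gamma$ are not all proportional. So the averages under $f_b$ diverge almost everywhere, and by Birkhoff's theorem $f_b$ has no acip. Proposition~\ref{pr.upper}, applied to the constant sequence $X_b$, gives $\mathcal V(z)\subset\{\chi\le0\}$.
\end{proof}

\end{document}
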